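\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OBD}{\mathbf{OBD}}
\newcommand{\OBDpo}{\mathbf{OBD}_{\mathrm{po}}}
\newcommand{\SDS}{\mathbf{SDS}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Ordered Bratteli Diagrams as Inverse Limits of Roses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Amini, Elliott, and
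Golestani that the Bratteli--Vershik construction is an equivalence of
categories. Each level of an ordered Bratteli diagram is regarded as a rose of
directed cycles. The morphisms of diagrams are then exactly the maps between the
inverse limits of these roses, and a diagram is properly ordered exactly when its
limit is the graph of a homeomorphism. The correspondence of Herman, Putnam, and
Skau, on which the original proof depends, comes out as a corollary. We also
record an adjustment that the original statement needs for non-minimal systems.
\end{abstract}

\maketitle

\section{Introduction}

Bratteli diagrams first appeared in 1972, in the theory of AF~algebras
\cite{br72}. Vershik obtained transformations from them by ordering their edges
\cite{ve81}. In 1992, Herman, Putnam, and Skau proved that this construction
matches the equivalence classes of properly ordered diagrams with the pointed
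conjugacy classes of essentially minimal totally disconnected systems
\cite[Theorem~4.7]{hps92}.

Amini, Elliott, and Golestani extended this result from objects to maps
\cite{aeg}. They defined morphisms of ordered Bratteli diagrams, a contravariant
functor $\cP$ from the category $\SDS$ of such systems (with chosen
Kakutani--Rokhlin partitions) to the category $\OBDpo$ of properly ordered
diagrams, and a contravariant functor $\cV$ in the other direction. Their main
theorem states that $\cP$ and $\cV$ are mutually inverse equivalences
\cite[Theorems~3.10 and~3.15]{aeg}. Our purpose is to give a simpler proof of it.

The proof in \cite{aeg} takes the theory of the objects from \cite{hps92}: the
properties of the Vershik map, the proper ordering of the diagram of a system, and
the recovery of a diagram from its system. It constructs the map attached to a
morphism by intersecting nested sets, and again by following paths through order
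isomorphisms \cite[Theorem~3.8 and Lemma~3.13]{aeg}. Equivariance and faithfulness
are left to the reader. Golestani, Hosseini, and Yahya Oghli later treated general
zero-dimensional systems by a similar method. They show, by comparing edges one
at a time, that the induced map determines the morphism
\cite[Lemma~2.8 and Proposition~2.9]{ghy}.

We place diagrams and systems in a single category, that of compact directed
graphs with a base node. A system is a graph with an arc from each point to its
image. A diagram is an inverse sequence of roses, whose arcs are its finite paths.
The proof then rests on three facts:
\begin{enumerate}
\item a closed walk at the base of a rose is a word in the petals;
\item a continuous map from an inverse limit of roses to a finite graph factors
through a finite stage;
\item at each node of a rose other than the base, one arc enters and one leaves.
\end{enumerate}
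The first turns ordered commutativity into equality of maps. The second gives
fullness. The third gives the Vershik homeomorphism. Since the structure of a
graph consists only of two maps and a point, the remaining verifications,
faithfulness included, amount to cancelling a surjection. No result of
\cite{aeg} or \cite{hps92} is assumed.

The ingredients have a history. Inverse limits of finite directed graphs were used
to describe Cantor systems by Gambaudo and Martens \cite{gm06}, whose graphs are
already unions of cycles through a common vertex, and by Akin, Glasner, and Weiss
\cite{agw08}. The work closest to ours is that of Shimomura \cite{sh20}, who uses
length-preserving maps from edges to walks and relates the resulting graph
coverings to Bratteli--Vershik models; see also \cite{bbk} and
\cite[Appendix~A]{fgp}. Ordered edges are read as substitutions in \cite{dhs99},
and premorphisms are read in this way in \cite[Section~3]{gh}. Fact~(2) is standard
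for profinite spaces \cite[Section~1.1]{rz}, and a remark in
\cite[Section~2]{aeg} suggests viewing diagrams as formal limits. What we add is
the identification of the morphisms between \emph{arbitrary} ordered diagrams with
the maps between their limit graphs (Theorem~\ref{thmgraph}), and the proof that
results from it.

One point in the statement needs care. The premorphisms of \cite{aeg} have
surjective source maps, and so induce surjections \cite[Proposition~2.6]{ghy},
whereas the morphisms of $\SDS$ need not be surjective
(Example~\ref{exstrict}). One must either drop the condition on source maps or
admit only surjective morphisms of systems. We prove both versions. For minimal
systems they coincide with each other and with the statement in \cite{aeg}.

The paper is organized as follows. In Section~\ref{secobd} we describe diagrams and
their morphisms by graphs. In Section~\ref{secfun} we do the same for systems and
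prove the equivalence (Theorem~\ref{thmmain}). In Section~\ref{seccms} we deduce
the theorem of Herman, Putnam, and Skau and the model for factor maps between
Cantor minimal systems.

\section{The Graph of an Ordered Bratteli Diagram}\label{secobd}

We begin with the definitions of \cite[Section~2]{aeg}, stated level by level.

\begin{definition}
Let $V$ and $W$ be finite non-empty sets. An \emph{ordered edge set} from $V$ to
$W$ is a finite set $F$ with a map $s:F\to V$, a surjection $r:F\to W$, and a
linear order on each fibre of $r$. It is \emph{strict} if $s$ is also surjective.
We write $F\cong F'$ if some bijection preserves $s$, $r$, and the orders. If $G$
is an ordered edge set from $W$ to a third set, then $F\circ G$ consists of the
pairs $(e,e')\in F\times G$ with $r(e)=s(e')$, ordered by comparing $e'$ first.
\end{definition}

\begin{definition}
An \emph{ordered Bratteli diagram} $B=(V,E)$ consists of finite non-empty sets
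$V_0,V_1,\ldots$, with $V_0$ a singleton, and strict ordered edge sets $E_n$ from
$V_{n-1}$ to $V_n$. Put $E_{n,m}=E_{n+1}\circ\cdots\circ E_m$, where $E_{n,n}$ has
one trivial path at each vertex. Let $X_B$ be the space of infinite paths from
$V_0$, with the cylinder topology. The diagram is \emph{properly ordered} if $X_B$
contains exactly one path $x_{\max}$ of maximal edges and exactly one path
$x_{\min}$ of minimal edges.
\end{definition}

\begin{definition}\label{defpre}
Let $B=(V,E)$ and $C=(W,S)$ be ordered Bratteli diagrams. A \emph{premorphism}
$f:B\to C$ consists of an unbounded sequence of integers $0=f_0\leq f_1\leq\cdots$
and ordered edge sets $F_n$ from $V_n$ to $W_{f_n}$, with $F_0$ a singleton, such
that
\begin{equation}\label{eqpre}
E_{n+1}\circ F_{n+1}\cong F_n\circ S_{f_n,f_{n+1}}\qquad(n\geq0).
\end{equation}
It is \emph{strict} if every $F_n$ is strict, as is required in \cite{aeg}. Its
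composition $gf$ with $g:C\to D$ has levels $g_{f_n}$ and edge sets
$F_n\circ G_{f_n}$. For $f,g:B\to C$, write $f\sim g$ if there are sequences with
$n_k<m_k<n_{k+1}$ and $f_{n_k}<g_{m_k}<f_{n_{k+1}}$ such that, for all $k$,
\begin{equation}\label{eqsim}
\begin{aligned}
E_{n_k,m_k}\circ G_{m_k}&\cong F_{n_k}\circ S_{f_{n_k},g_{m_k}},\\
E_{m_k,n_{k+1}}\circ F_{n_{k+1}}&\cong G_{m_k}\circ S_{g_{m_k},f_{n_{k+1}}}.
\end{aligned}
\end{equation}
\end{definition}

The classes $[f]$ are the morphisms of the category $\OBD$, and $\OBDpo$ is the full
subcategory of properly ordered diagrams. That this does define a category will
follow from Theorem~\ref{thmgraph}.

For the auxiliary graphs we speak of nodes and arcs, keeping the words vertex and
edge for Bratteli diagrams.

\begin{definition}
A \emph{graph} consists of compact Hausdorff spaces of \emph{nodes} and of
\emph{arcs}, continuous maps $i$ and $t$ giving the initial and terminal node of
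each arc, and a base node $*$. A \emph{graph map} is a pair of continuous maps, on
nodes and on arcs, preserving $i$, $t$, and $*$. A \emph{rose} is a finite graph
formed by one or more directed cycles through $*$, its \emph{petals}, which are
otherwise disjoint. Petals of length one (loops) are allowed.
\end{definition}

For an ordered edge set $F$ from $V$ to $W$ and $w\in W$, let $F(w)$ be the word
$s(e_1)\cdots s(e_k)$, where $e_1<\cdots<e_k$ are the edges with range $w$. Up to
$\cong$, the set $F$ is just this assignment of non-empty words, and $\circ$ is
substitution of words for letters. If $V$ and $W$ are sets of petals, we say that
$F$ \emph{preserves length} when the lengths of the petals in each word $F(w)$ add
up to the length of $w$.

\begin{lemma}\label{lemword}
Let $K$ and $L$ be roses with sets of petals $V$ and $W$. The graph maps $L\to K$
correspond bijectively to the length-preserving ordered edge sets from $V$ to $W$,
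taken up to $\cong$. Composition of maps corresponds to $\circ$, and surjective
maps correspond to strict edge sets.
\end{lemma}

\begin{proof}
A graph map sends each petal $w$ to a walk of the same length from $*$ to $*$. These
walks can be prescribed freely, since the petals meet only at $*$. Cutting such a
walk at its visits to $*$ writes it uniquely as a word $F(w)$ in the petals of $K$.
Composing maps substitutes words for letters, and a map is onto exactly when every
petal of $K$ occurs in some word.
\end{proof}

We use the same letter for an edge set and its graph map.

Given $B=(V,E)$, let $K_n$ be the rose with one petal for each $v\in V_n$, whose
successive arcs are the paths in $E_{0,n}$ with range $v$, in increasing order.
Thus $K_0$ is a single loop. Since paths are compared by their last edges first,
deleting the last edge is the graph map $E_n:K_n\to K_{n-1}$. So $B$ gives a
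sequence of surjections
\begin{equation}\label{eqseq}
K_0\xleftarrow{\;E_1\;}K_1\xleftarrow{\;E_2\;}K_2\xleftarrow{\;E_3\;}\cdots.
\end{equation}
Conversely, every sequence of roses and surjections that starts with a single loop
arises in this way, up to isomorphism. Indeed, Lemma~\ref{lemword} supplies the edge
sets, and by induction the length of each petal is the number of paths ending at it.

Let $\Gamma_B$ be the inverse limit of \eqref{eqseq}. It is a graph whose space of
arcs is $X_B$, and its projections $p_n:\Gamma_B\to K_n$ are surjective. For a
second diagram $C=(W,S)$, we denote the projections by $q_m:\Gamma_C\to L_m$.

If $f:B\to C$ is a premorphism, then \eqref{eqpre} gives
$E_{0,n}\circ F_n\cong F_0\circ S_{0,f_n}$, so $F_n$ preserves length. Hence a
premorphism is the same as a sequence of graph maps $F_n:L_{f_n}\to K_n$ commuting
with the bonding maps. It induces a graph map $\hat f:\Gamma_C\to\Gamma_B$,
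defined by
\begin{equation}\label{eqhat}
p_n\hat f=F_nq_{f_n}\qquad(n\geq0).
\end{equation}

\begin{lemma}\label{lemfactor}
Let $u:\Gamma\to K$ be a graph map into a finite graph.
\begin{enumerate}
\item If $u$ is constant on the fibres of a graph map $q$ from $\Gamma$ onto a finite
graph $L$, then $u=Uq$ for a unique graph map $U:L\to K$.
\item If $\Gamma=\Gamma_C$, then this holds with $q=q_m$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a unique pair of maps $U$ with $u=Uq$, and $U(*)=*$. Cancelling $q$ in
$iUq=iu=ui=Uiq$ gives $iU=Ui$, and likewise $tU=Ut$.

(2) Each of the finitely many fibres of $u$ is compact and open, so it is a finite
union of fibres of the projections. Take $m$ beyond all the indices that occur.
\end{proof}

\begin{theorem}\label{thmgraph}
Let $B$ and $C$ be ordered Bratteli diagrams. Every graph map
$\Gamma_C\to\Gamma_B$ equals $\hat f$ for some premorphism $f:B\to C$. Moreover,
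$\hat f=\hat g$ if and only if $f\sim g$, and $\hat f$ is surjective if and only if
$f$ is strict. Consequently $\OBD$ is a category, and $B\mapsto\Gamma_B$ is a full
and faithful contravariant functor.
\end{theorem}

\begin{proof}
Let $u,u':\Gamma_C\to\Gamma_B$ be graph maps with $p_nu=Uq_a$ and $p_mu'=U'q_b$,
where $n\leq m$ and $a\leq b$. Composing with the surjection $q_b$ shows that
\begin{equation}\label{eqsquare}
E_{n,m}\circ U'=U\circ S_{a,b}\quad\Longleftrightarrow\quad p_nu'=p_nu.
\end{equation}

Given $u$, Lemma~\ref{lemfactor} provides $f_0<f_1<\cdots$ and graph maps $F_n$ with
$p_nu=F_nq_{f_n}$. We can take $f_0=0$, as $K_0$ is a single loop. By
\eqref{eqsquare} with $u'=u$, these maps form a premorphism $f$, and $\hat f=u$.

Given $f$ and $g$, sequences interlaced as in Definition~\ref{defpre} exist because
$f_n,g_n\to\infty$. For any such sequences, \eqref{eqsquare} shows that
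\eqref{eqsim} holds for all $k$ exactly when $p_n\hat f=p_n\hat g$ for
$n=n_1,m_1,n_2,\ldots$, that is, when $\hat f=\hat g$.

By compactness, $\hat f$ is onto exactly when every $p_n\hat f$ is onto. By
\eqref{eqhat}, this means that every $F_n$ is onto.

Finally, \eqref{eqhat} gives $\widehat{gf}=\hat f\hat g$, and the edge sets $E_{n,n}$
induce the identity. So $\sim$ is an equivalence relation compatible with
composition, and the category axioms are inherited from graph maps.
\end{proof}

\section{Functors between Systems and Diagrams}\label{secfun}

In this section we show that the graphs of properly ordered diagrams are exactly
the graphs of the objects of $\SDS$, and read off the functors $\cV$ and $\cP$.

\subsection{The graph of a dynamical system}

\begin{definition}
A \emph{system} $\cX=(X,\varphi,x_0)$ is a homeomorphism $\varphi$ of a compact,
metrizable, totally disconnected space $X$, together with a point $x_0\in X$. It is
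\emph{essentially minimal} if it has only one minimal set and this set contains
$x_0$. A \emph{morphism} from $\cX$ to $\cY=(Y,\psi,y_0)$ is a continuous map
$\alpha:X\to Y$ with $\alpha\varphi=\psi\alpha$ and $\alpha(x_0)=y_0$. A
\emph{factor map} is a surjective morphism.
\end{definition}

\begin{definition}
A \emph{Kakutani--Rokhlin partition} of $\cX$ is a finite partition of $X$ into
non-empty clopen \emph{floors}, arranged in \emph{towers}
$(A,\varphi A,\ldots,\varphi^{h-1}A)$, such that $x_0$ lies in the \emph{top}, the
union of the last floors. (As $\varphi$ is bijective, it maps the top onto the union
of the first floors.) A \emph{scale} is a refining sequence
$P_0=\{X\},P_1,P_2,\ldots$ of such partitions whose floors form a basis and whose
tops decrease to $\{x_0\}$. The objects of $\SDS$ are the essentially minimal systems
equipped with a scale. Its morphisms are those of the underlying systems.
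\end{definition}

Let $\Gamma_{\cX}$ be the graph whose nodes and arcs are both copies of $X$, in which
the arc $x$ runs from $\varphi^{-1}(x)$ to $x$, and whose base is $x_0$. A pair of
maps $\Gamma_{\cX}\to\Gamma_{\cY}$ preserves $t$ when its two components agree, and
it then preserves $i$ when this common map is equivariant. Thus \emph{the graph
maps $\Gamma_{\cX}\to\Gamma_{\cY}$ are exactly the morphisms $\cX\to\cY$.}

For a Kakutani--Rokhlin partition $P$, let $K(P)$ be the rose whose petals are the
towers and whose arcs are the floors. Define $\pi_P:\Gamma_{\cX}\to K(P)$ by sending
the arc $x$ to the floor containing $x$, and the node $x$ to the terminal node of that
floor. This is a surjective graph map, since the floor of $\varphi^{-1}(x)$ ends where
the floor of $x$ begins, and $x_0$ is in the top. On arcs, its fibres are the floors.
On nodes, they are the top and the floors outside the top.

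\begin{lemma}\label{lemkr}
Let $\cX$ and $\cY$ be systems.
\begin{enumerate}
\item If $\pi$ is a graph map from $\Gamma_{\cX}$ onto a rose, then the preimages of
the arcs form a Kakutani--Rokhlin partition, whose towers are given by the petals.
\item Let $P$ and $Q$ be Kakutani--Rokhlin partitions of $\cX$ and $\cY$. Suppose that
a morphism $\alpha:\cX\to\cY$ sends each floor of $P$ into a floor of $Q$, and the top
into the top. Then $\pi_Q\alpha=F\pi_P$ for a unique graph map $F$. For each tower $T$
of $P$, the word $F(T)$ lists in order the towers of $Q$ traversed by $\alpha(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a$ and $a'$ be the only arcs entering and leaving a node $c\neq*$. The
following are equivalent: the arc $x$ lies over $a$; the node $x$ lies over $c$; the
arc $\varphi(x)$ lies over $a'$. Thus $\varphi(\pi^{-1}a)=\pi^{-1}a'$. The arc $x_0$
lies over an arc entering $*$, so $x_0$ is in the top.

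(2) The map $\pi_Q\alpha$ is constant on the fibres of $\pi_P$, so
Lemma~\ref{lemfactor}(1) applies. The resulting $F$ sends each floor $A$ to the floor
containing $\alpha(A)$, which gives the last assertion.
\end{proof}

\subsection{The functor $\cV$}

\begin{proposition}\label{propv}
An ordered Bratteli diagram $B$ is properly ordered if and only if the maps $i$ and $t$
of $\Gamma_B$ are bijective. In that case $\lambda_B=i^{-1}t$ is the Vershik map, the
system $(X_B,\lambda_B,x_{\max})$ with its partitions into cylinders is an object
$\cV(B)$ of $\SDS$, and $\Gamma_{\cV(B)}\cong\Gamma_B$ by the identity on arcs.
\end{proposition}

\begin{proof}
If $c\neq*$ is a node of $\Gamma_B$, then $p_n(c)\neq*$ for all large $n$. For these
$n$, exactly one arc leaves $p_n(c)$, and by uniqueness these arcs are compatible with
the bonding maps. So exactly one arc leaves $c$, and likewise exactly one enters it.
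An arc leaves $*$ when all its projections are first in their petals, that is, when it
is a path of minimal edges. Similarly, the arcs entering $*$ are the paths of maximal
edges. This proves the first assertion.

Let $B$ be properly ordered. By compactness, $i$, $t$, and $\lambda_B$ are
homeomorphisms. Naming each node after the arc that enters it identifies $\Gamma_B$
with the graph of $(X_B,\lambda_B,x_{\max})$. We have $\lambda_B(x_{\max})=x_{\min}$.
For any other $x$ and all large $n$, the path $p_n(x)$ is not last in its petal, and
$p_n(\lambda_Bx)$ is its successor. This is the definition of the Vershik map.

By Lemma~\ref{lemkr}(1) applied to $p_n$, the cylinders of length $n$ form a
Kakutani--Rokhlin partition. Its top $Z_n$ consists of the paths whose first $n$ edges
are maximal. The $Z_n$ decrease to $\{x_{\max}\}$, so we have a scale. Every orbit
meets every $Z_n$, so every non-empty closed invariant set contains $x_{\max}$. Hence
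the system is essentially minimal.
\end{proof}

For a premorphism $f:B\to C$ of properly ordered diagrams, set
\[
\cV([f])=\hat f:\cV(C)\to\cV(B).
\]
By Theorem~\ref{thmgraph}, $\cV:\OBDpo\to\SDS$ is a full and faithful contravariant
functor. On paths, \eqref{eqhat} says that the first $n$ edges of $\hat f(x)$ are found
by passing the first $f_n$ edges of $x$ through
$F_0\circ S_{0,f_n}\cong E_{0,n}\circ F_n$ and deleting the edge in $F_n$. So $\cV$ is
the functor described in \cite[Proposition~3.14]{aeg}.

\subsection{The functor $\cP$}

Let $\cX$ be an object of $\SDS$ with scale $(P_n)$. Lemma~\ref{lemkr}(2), applied to
the identity, gives surjections $K(P_n)\to K(P_{n-1})$. These form a sequence as in
\eqref{eqseq}, and so an ordered Bratteli diagram $\cP(\cX)$. Its vertices are the
towers, and its edges record how each tower traverses those of the previous level.
It is therefore the diagram used in \cite{hps92,aeg}.

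\begin{proposition}\label{propp}
The maps $\pi_{P_n}$ define an isomorphism
$\sigma_{\cX}:\Gamma_{\cX}\to\Gamma_{\cP(\cX)}$. Hence $\cP(\cX)$ is properly ordered,
and $\sigma_{\cX}:\cX\to\cV\cP(\cX)$ is an isomorphism in $\SDS$.
\end{proposition}

\begin{proof}
Each $\pi_{P_n}$ is onto, so $\sigma_{\cX}$ is onto by compactness. For large $n$, two
given distinct points lie in different floors of $P_n$ and are not both in its top.
So $\pi_{P_n}$ separates them both as arcs and as nodes. Thus $\sigma_{\cX}$ is a
bijective map of compact graphs, hence an isomorphism. Since $i$ and $t$ are bijective
in $\Gamma_{\cX}$, the rest follows from Proposition~\ref{propv}.
\end{proof}

Now let $\alpha:\cX\to\cY$ be a morphism, where $\cY$ has scale $(Q_n)$. As in
\cite{aeg}, choose an unbounded sequence $0=f_0\leq f_1\leq\cdots$ such that $\alpha$
sends the floors and the top of $P_{f_n}$ into those of $Q_n$. This is possible by
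compactness, since the floors form a basis and the tops shrink to $x_0$. Let $F_n$
record the towers of $Q_n$ traversed by the image of each tower of $P_{f_n}$. By
Lemma~\ref{lemkr}(2), $\pi_{Q_n}\alpha=F_n\pi_{P_{f_n}}$. For
$u=\sigma_{\cY}\alpha\sigma_{\cX}^{-1}$, this reads $p_nu=F_nq_{f_n}$. By
\eqref{eqsquare}, the $F_n$ form a premorphism $f:\cP(\cY)\to\cP(\cX)$, and $\hat f=u$.
Setting $\cP(\alpha)=[f]$, we get
\begin{equation}\label{eqnat}
\cV\cP(\alpha)=\sigma_{\cY}\,\alpha\,\sigma_{\cX}^{-1}.
\end{equation}

Lastly, for properly ordered $B$, the roses of the scale of $\cV(B)$ are the $K_n$. So
$\cP\cV(B)$ is $B$ with its vertices and edges renamed. Let $\tau_B:B\to\cP\cV(B)$ be
this renaming. Then $\cV(\tau_B)=\sigma_{\cV(B)}^{-1}$.

\begin{theorem}\label{thmmain}
The assignments $\cP:\SDS\to\OBDpo$ and $\cV:\OBDpo\to\SDS$ are mutually inverse
contravariant equivalences of categories, with natural isomorphisms
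$\sigma:1\cong\cV\cP$ and $\tau:1\cong\cP\cV$. They restrict to mutually inverse
equivalences when only factor maps and classes of strict premorphisms are admitted.
The essential range of $\cP$ in $\OBD$ is $\OBDpo$.
\end{theorem}

\begin{proof}
Since $\cV$ is faithful, \eqref{eqnat} shows that $\cP(\alpha)$ does not depend on the
choice of $(f_n)$ and that $\cP$ is a functor. The same equation says that $\sigma$ is
natural. For $h:B\to C$ it gives
\[
\cV\bigl(\cP\cV(h)\,\tau_B\bigr)=\sigma_{\cV(B)}^{-1}\,\cV\cP\cV(h)
=\cV(h)\,\sigma_{\cV(C)}^{-1}=\cV(\tau_Ch),
\]
so $\tau$ is natural. By Theorem~\ref{thmgraph} and \eqref{eqnat}, both functors match
factor maps with strict classes, and these include all isomorphisms. The last assertion
holds because, by Proposition~\ref{propv}, being properly ordered depends only on the
isomorphism class of $\Gamma_B$.
\end{proof}

The two versions of the theorem cannot be mixed.

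\begin{example}\label{exstrict}
Let $\cY$ be translation by one on the one-point compactification
$\mathbb{Z}\cup\{\infty\}$, based at $\infty$, and let $\cX$ be the subsystem
$\{\infty\}$. Both are essentially minimal, and we give them any scales (see
Proposition~\ref{propscale}). The inclusion $\cX\to\cY$ is a morphism of $\SDS$. But
there is no strict premorphism $\cP(\cY)\to\cP(\cX)$, since it would map a point onto
an infinite space.
\end{example}

\section{Conjugacy and Cantor Minimal Systems}\label{seccms}

We now derive the usual consequences. The three propositions of this section are known
\cite{hps92,aeg}; proofs are included so that the corollaries are also self-contained.

\subsection{Conjugacy}

The first proposition is the return time construction of \cite{pu89,hps92}. It shows
that the scales may be forgotten in Theorem~\ref{thmmain}.

\begin{proposition}\label{propscale}
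Every essentially minimal system has a scale.
\end{proposition}

\begin{proof}
Let $Z$ be a clopen neighbourhood of $x_0$ and $Q$ a finite clopen partition. The
forward and backward limit sets of any point contain the minimal set, so every orbit
visits $Z$ infinitely often in both directions. For $z\in Z$, let $h(z)\geq1$ be the
first return time, and let $w(z)$ list the members of $Q$ containing
$\varphi(z),\ldots,\varphi^{h(z)}(z)$. The function $w$ is locally constant, so it
takes finitely many values $a$. Every point is uniquely $\varphi^j(z)$ with $z\in Z$
and $1\leq j\leq h(z)$. Hence the sets $\varphi^j(w^{-1}(a))$, $1\leq j\leq|a|$, form a
Kakutani--Rokhlin partition that refines $Q$ and has top $Z$. Construct $P_n$ in this
way, with tops decreasing to $\{x_0\}$ and with $Q$ a refinement of $P_{n-1}$ of mesh
less than $1/n$.
\end{proof}

A \emph{telescoping} of a diagram is obtained by passing to a subsequence of
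\eqref{eqseq} that includes $K_0$. \emph{Equivalence} of diagrams, in the sense of
\cite{hps92}, is generated by telescoping and by renaming vertices and edges.

\begin{proposition}\label{proptel}
Ordered Bratteli diagrams $B$ and $C$ are equivalent exactly when they are isomorphic
in $\OBD$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thmgraph}, isomorphism in $\OBD$ means $\Gamma_B\cong\Gamma_C$.
Telescoping and renaming do not change the limit. Conversely, identify $\Gamma_B$ with
$\Gamma_C$. By Lemma~\ref{lemfactor}, there are strictly increasing sequences $(m_k)$
and $(n_k)$ of positive integers such that each of
$p_0,q_{m_1},p_{n_1},q_{m_2},\ldots$ factors through the next. The resulting
surjections
\[
K_0\leftarrow L_{m_1}\leftarrow K_{n_1}\leftarrow L_{m_2}\leftarrow\cdots
\]
define a diagram. By the uniqueness in Lemma~\ref{lemfactor}, the composites between
the $K$'s are the bonding maps of $B$, and those between the $L$'s are the bonding maps
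of $C$. So this diagram shares a telescoping with each of $B$ and $C$.
\end{proof}

These two propositions and Theorem~\ref{thmmain} give \cite[Theorem~4.7]{hps92}.

\begin{corollary}
The Vershik construction is a bijection from the equivalence classes of properly ordered
Bratteli diagrams onto the pointed conjugacy classes of essentially minimal systems.
\end{corollary}

\subsection{Cantor minimal systems}

A diagram is \emph{simple} if for each $n$ there is $m>n$ such that every vertex of
$V_n$ is joined to every vertex of $V_m$. Equivalently, each petal of $K_m$ maps onto
$K_n$.

\begin{proposition}\label{propsimple}
A properly ordered diagram $B$ is simple if and only if $\lambda_B$ is minimal.
\end{proposition}

\begin{proof}
Every orbit runs through a whole petal of each $K_m$. If $B$ is simple, it therefore
meets every cylinder.

Conversely, let $\lambda=\lambda_B$ be minimal and fix $n$. Take the least $N$ such that
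the points $\lambda^j(x_{\max})$, $1\leq j\leq N$, meet all cylinders of length $n$. As
$N$ is least, $\lambda^j(x_{\max})\neq x_{\max}$ for $1\leq j<N$. The tops $Z_m$ shrink
to $x_{\max}$. So for large $m$, every $z\in Z_m$ satisfies
$p_n(\lambda^jz)=p_n(\lambda^jx_{\max})$ for $1\leq j\leq N$, and
$\lambda^jz\notin Z_m$ for $1\leq j<N$. Each tower of level $m$ starts in
$\lambda(Z_m)$, so it has height at least $N$ and meets all cylinders of length $n$.
\end{proof}

We arrive at \cite[Corollary~4.4 and Proposition~4.6]{aeg}.

\begin{corollary}
The functor $\cV$ is a contravariant equivalence from the category of simple properly
ordered diagrams with infinite path space to that of pointed Cantor minimal systems and
factor maps. All premorphisms $B\to C$ between such diagrams are strict, and their
classes correspond bijectively to the factor maps $\cV(C)\to\cV(B)$.
\end{corollary}

\begin{proof}
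A minimal system with an isolated point is covered by the translates of that point, so
it is finite by compactness. Hence the infinite minimal systems are exactly the Cantor
minimal systems. A morphism into a minimal system is onto, since its image is closed and
invariant. Now apply Theorem~\ref{thmmain} and Propositions~\ref{propscale}
and~\ref{propsimple}.
\end{proof}

\end{document}
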